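\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Sarkisov program by induction on the Picard number]{Sarkisov program for generalized pairs by induction on the Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~Liu's relative Sarkisov program for $\Qq$-factorial gklt g-pairs, including its bound on singularities. The proof is an induction on the relative Picard number.
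\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The ground field is $\mathbb C$. As in \cite{BCHM10}, varieties are quasi-projective.

When the log canonical divisor of a $\Qq$-factorial klt pair is not pseudo-effective, a suitable minimal model program (MMP) ends with a Mori fiber space \cite{BCHM10}. Different choices of extremal rays may lead to different Mori fiber spaces, and the \emph{Sarkisov program} factors the birational map between any two of them into elementary maps, called \emph{Sarkisov links}. Following ideas of Sarkisov and Reid, it was carried out for terminal threefolds by Corti \cite{Cor95} and for klt threefold pairs by Bruno and Matsuki \cite{BM97}. Hacon and M\textsuperscript{c}Kernan \cite{HM13} proved it for projective klt pairs of any dimension.

Liu extended their theorem to the generalized pairs of Birkar and Zhang \cite{BZ16}, over a base and with control of the singularities. His theorem \cite[Theorem 1.5]{Liu18} consists of parts (1) and (2) of the following statement, which we prove in this paper.

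\begin{thm}\label{thm: main}
Assume that
\begin{itemize}
\item $W\to Z$ is a contraction of normal varieties,
\item $(W,B_W+M_W)$ is a $\Qq$-factorial gklt g-pair$/Z$ with nef part $M$, and $D:=K_W+B_W+M_W$ is not pseudo-effective$/Z$, and
\item $W\dashrightarrow X$ and $W\dashrightarrow Y$ are $D$-MMPs$/Z$, ending with Mori fiber spaces $X\to S_X$ and $Y\to S_Y$ over $Z$.
\end{itemize}
\[
\xymatrix@R=16pt{
 & W\ar@{-->}[dl]\ar@{-->}[dr]& \\
X\ar[d]\ar@{-->}[rr]^{f} & & Y\ar[d] \\
S_X & & S_Y}
\]
Then there are $\Qq$-factorial gklt g-pairs $(X_i,B_i+M_{X_i})$, $0\leq i\leq n$, where $X_i$ is birational to $W$ and $B_i$ is the birational transform of $B_W$, and $(K_{X_i}+B_i+M_{X_i})$-Mori fiber spaces $X_i\to S_i$ over $Z$, such that
\begin{enumerate}
\item $X_0/S_0=X/S_X$, $X_n/S_n=Y/S_Y$, and $f$ is the composition of Sarkisov links$/Z$ $X_i\dashrightarrow X_{i+1}$,
\item whenever $(W,B_W+M_W)$ is generalized $\epsilon$-lc for some $\epsilon>0$, so are all the $(X_i,B_i+M_{X_i})$, and
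\item each $W\dashrightarrow X_i$ extracts no divisor and is $D$-non-positive.
\end{enumerate}
\end{thm}

Part (3) implies (2). It holds because, unlike \cite{Liu18}, we never replace $W$ by a resolution.

We know of three earlier methods for the Sarkisov program in arbitrary dimension.
\begin{itemize}
\item The original algorithm of \cite{Cor95} lowers the Sarkisov degree. Hashizume \cite{Has26} has recently deduced its termination from the termination of all MMPs for klt pairs with big boundary.
\item The double scaling of \cite{Liu18}, which goes back to a note of Hacon (see \cite{CLW25}), constructs the next link in six cases. It then proves termination by combining finiteness of models with the behavior of several invariants.
\item The proof of \cite{HM13} decomposes a space of boundaries into polytopes of ample models and compares their dimensions with relative Picard numbers. It then perturbs the data to a general plane, classifies the wall crossings in that plane, and assembles a link at each suitable vertex.
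\end{itemize}
All three produce the links in order, one after another. Theorem \ref{thm: main} only asserts that a chain of links exists, which suggests the following question.

\begin{ques}
Can one show that two Mori fiber spaces are connected without ever deciding which link comes next?
\end{ques}

One can, as follows. To a class $\xi$ on the boundary of the pseudo-effective cone we attach the set $\Ff(\xi)$ of \emph{all} Mori fiber spaces on whose total space $\xi$ becomes nef, and trivial along the fibers. We show that $\Ff(\xi)$ is connected by links for \emph{every} adjoint class $\xi$, by induction on $\rho=\rho(W/Z)$.

If $\xi\neq0$, we replace $Z$ by the ample model of $\xi$. This makes $\xi$ trivial, so it lowers $\rho$. If $\xi=0$ and $\rho\geq3$, then $\Ff(0)$ is the union of the sets $\Ff(\eta)$ with $\eta\neq0$. These fit together because the boundary of the cone with the origin removed is $\Rr^{\rho-1}\setminus\{0\}$, which is connected. If $\xi=0$ and $\rho=2$, we are looking at a single Sarkisov link.

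Since no class is excluded, we need no general position argument. We also need no polyhedral decomposition, classification of walls, terminalization, or termination argument for links. The external input consists of the results on klt pairs from \cite{BCHM10} listed in Theorem \ref{thm: bchm}; the proofs in \cite{HM13,Liu18} rest on \cite{BCHM10} as well. No form of the Sarkisov program is assumed. On the other hand, we do not obtain an explicit algorithm such as that of \cite{Liu18}.

Several ideas are borrowed. Looking for Mori fiber spaces along the boundary of the pseudo-effective cone, using finiteness of models, is the idea of \cite{HM13}. The fibrations $V\to R$ in Lemma \ref{lem: localization} are close to the central models of \cite{CS11,He23} and to the rank $r$ fibrations of \cite{BLZ21}. In those works rank two gives links, and in \cite{Kal13,BLZ21,He23} higher rank gives relations among links. The factorization of a small map in Lemma \ref{lem: rank two} follows \cite{Kaw08}, and the passage from g-pairs to pairs follows \cite[Lemma 4.4]{BZ16}. Moving along a given chain of birational maps one step at a time, as in Section \ref{sec: proof}, appears in \cite[Section 3.3]{CK15}, where the intermediate models are also birational contractions of a fixed variety. Our contribution is the induction in Theorem \ref{thm: induction}, which we have not found in the literature.

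\section{Notation and conventions}
Our terminology for pairs and the MMP is that of \cite{KM98,BCHM10}. Varieties are normal, and divisors have real coefficients. A \emph{contraction} is a projective morphism $\pi:W\to Z$ with $\pi_*\Oo_W=\Oo_Z$. It is \emph{extremal} if $\rho(W/Z)=1$, where $\rho(W/Z)$ is the dimension of the real vector space $N^1(W/Z)$.

From now on, $W\to Z$ denotes a contraction with $W$ $\Qq$-factorial. We write $\Eff(W/Z)$ for the pseudo-effective cone and $\partial(W/Z)$ for its boundary, that is, the set of classes which are pseudo-effective$/Z$ but not big$/Z$. A divisor and its class are denoted by the same letter.

\begin{defn}[Models]
A \emph{model} of $W/Z$ is a birational map $W\dashrightarrow X$ over $Z$ which extracts no divisor, where $X$ is $\Qq$-factorial and projective$/Z$. It is \emph{small} if it contracts no divisor. For a divisor $\xi$ on $W$, let $\xi_X$ be its pushforward, and put
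\[
E_X(\xi):=p^*\xi-q^*\xi_X,
\]
where $p:U\to W$ and $q:U\to X$ form a common resolution. This divisor is $q$-exceptional. We always take $U$ to dominate all the models under discussion.

The model is \emph{$\xi$-non-positive} if $E_X(\xi)\geq0$. It is a \emph{nef model} of $\xi$ if moreover $\xi_X$ is nef$/Z$. A nef model is a \emph{minimal model} of $\xi$ if every prime divisor on $W$ that it contracts has positive coefficient in $E_X(\xi)$.
\end{defn}

The divisors $E_X(\xi)$ add under composition, so compositions of non-positive maps are non-positive.

\begin{defn}[Generalized pairs]
A $\Qq$-factorial \emph{g-pair}$/Z$ $(W,B_W+M_W)$ is given by a divisor $B_W\geq0$ and a nef$/Z$ divisor $M_U$ on a resolution $p:U\to W$. Pulling back and pushing forward $M_U$ defines the \emph{nef part} $M$, a b-divisor with trace $M_X$ on each model $X$. Write
\begin{equation}\label{eq: crepant}
K_U+B_U+M_U=p^*(K_W+B_W+M_W).
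\end{equation}
The g-pair is \emph{gklt} (resp.\ \emph{generalized $\epsilon$-lc}) if, on $U$ and on all higher resolutions, the coefficients of $B_U$ are $<1$ (resp.\ $\leq1-\epsilon$).
\end{defn}

\begin{defn}[Adjoint classes]
A class in $N^1(W/Z)$ is \emph{adjoint} if it is a positive multiple of the class of $K_W+\Delta$ for some klt pair $(W,\Delta)$ with $\Delta$ big$/Z$.
\end{defn}

\begin{defn}[Fibered models]
A \emph{fibered model} $X/S$ of $W/Z$ is a model $X$ together with an extremal contraction $X\to S$ over $Z$ with $\dim S<\dim X$. We identify $X/S$ and $X'/S'$ if the induced map $X\dashrightarrow X'$ is an isomorphism which descends to an isomorphism $S\to S'$. Set
\[
\Ff(W/Z,\xi):=\{X/S\mid X\text{ is a nef model of }\xi\text{ and }\xi_X\equiv_S0\}.
\]
We write $\Ff(\xi)$ when $W/Z$ is understood.
\end{defn}

Thus $\Ff(0)$ is the set of all fibered models, and $\Ff(c\xi)=\Ff(\xi)$ for $c>0$. The curves contracted by $X\to S$ span an extremal ray of $\NE(X/Z)$, which determines $S$. They cover $X$, so effective divisors have non-negative degree on them, and big$/Z$ divisors have positive degree. If $X/S\in\Ff(\xi)$, then $\xi$ is pseudo-effective$/Z$ because $p^*\xi\geq q^*\xi_X$, and it is not big$/Z$ because $\xi_X$ is not. Hence
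\begin{equation}\label{eq: boundary}
\Ff(\xi)\neq\emptyset\quad\Longrightarrow\quad\xi\in\partial(W/Z).
\end{equation}

\begin{defn}[Sarkisov links]\label{defn: link}
The induced map $X_1\dashrightarrow X_2$ between fibered models $X_1/S_1$ and $X_2/S_2$ is a \emph{Sarkisov link}$/Z$ if it fits into a commutative diagram over $Z$
\[
\xymatrix@R=14pt{
V_1\ar[d]\ar@{-->}[rr] & & V_2\ar[d]\\
X_1\ar[d]\ar@{-->}[rr] & & X_2\ar[d]\\
S_1\ar[r] & T & S_2\ar[l]}
\]
where $V_1\dashrightarrow V_2$ is a possibly empty sequence of flips$/T$ for some $\Qq$-factorial klt pair, and for each $j$ one of the following holds:
\begin{itemize}
\item[(a)] $V_j\to X_j$ is an extremal divisorial contraction and $S_j=T$;
\item[(b)] $V_j=X_j$ and $S_j\to T$ is an extremal contraction.
\end{itemize}
The combinations (a,b), (a,a), (b,a), (b,b) are the types I, II, III, IV of \cite[Definition 2.9]{Liu18}. For a link between g-pairs $(X_j,B_j+M_{X_j})$, one also asks that both be gklt, that $-(K_{X_j}+B_j+M_{X_j})$ be ample$/S_j$, and that $B_1$ and $B_2$ be pushforwards of one effective divisor on a common resolution.

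A set of fibered models is \emph{linked} if one can go from any member to any other by finitely many Sarkisov links$/Z$ between members of the set.
\end{defn}

The union of two linked sets with a common member is linked.

\section{Preliminaries}

We use two elementary facts freely. The \emph{negativity lemma} says that if $h$ is a projective birational morphism, $-G$ is $h$-nef and $h_*G\geq0$, then $G\geq0$. The \emph{rigidity lemma} says that a morphism $U\to R$ factors through a contraction $U\to S$ if it contracts every curve contracted by $U\to S$.

\begin{thm}[\cite{BCHM10}]\label{thm: bchm}
Let $(W,\Delta)$ be a $\Qq$-factorial klt pair and $W\to Z$ a contraction.
\begin{enumerate}
\item If $\Delta$ is big$/Z$ and $K_W+\Delta$ is pseudo-effective$/Z$, then some $(K_W+\Delta)$-MMP$/Z$ ends with a minimal model $V$, and $K_V+\Delta_V$ is semi-ample$/Z$.
\item If $K_W+\Delta$ is not pseudo-effective$/Z$, then some $(K_W+\Delta)$-MMP$/Z$ ends with a Mori fiber space.
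\item Let $E$ be an exceptional prime divisor over $W$ with log discrepancy at most $1$. Then there is a projective birational morphism $V\to W$, with $V$ $\Qq$-factorial, whose only exceptional divisor is $E$.
\item Fix a general ample$/Z$ $\Qq$-divisor $A\geq0$ and finitely many prime divisors on $W$. Let $\Gamma\geq0$ range over the divisors supported on them for which $(W,A+\Gamma)$ is klt. Then the divisors $K_W+A+\Gamma$ have, all together, only finitely many nef models $W\dashrightarrow X$.
\item If $\Delta$ is big$/Z$, then $\NE(W/Z)$ has only finitely many $(K_W+\Delta)$-negative extremal rays.
\end{enumerate}
\end{thm}

In \cite{BCHM10}, see Corollaries 1.4.2 and 3.9.2 for (1), Corollary 1.3.3 for (2), Corollary 1.4.3 for (3), and Theorem E for (4). Part (5) follows from the cone theorem; see Corollary 3.8.2 there.

\begin{lem}\label{lem: negativity}
Let $X$ be a model of $W/Z$ and $\xi$ a divisor on $W$.
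\begin{enumerate}
\item The divisor $E_X(\xi)$ and the class of $\xi_X$ are linear functions of the class of $\xi$. The map $N^1(W/Z)\to N^1(X/Z)$ is surjective, and the contracted prime divisors form a basis of its kernel.
\item If $\xi$ is nef$/Z$, then $E_X(\xi)\leq0$.
\item If $W\dashrightarrow X$ is small and $\xi_X$ is nef$/Z$, then $X$ is a nef model of $\xi$.
\item If $X$ is a nef model and $V$ is a minimal model of $\xi$, then $\xi_X$ and $\xi_V$ have the same pullback to $U$, and $V\dashrightarrow X$ extracts no divisor.
\end{enumerate}
\end{lem}

\begin{proof}
These are standard consequences of the negativity lemma. If $\xi$ is nef$/Z$, then $E_X(\xi)$ is $q$-nef and $q$-exceptional, which gives (2). In (3), $-E_X(\xi)$ is $p$-nef and $p$-exceptional, so $E_X(\xi)\geq0$.

If $\xi\equiv_Z0$, then (2) applied to $\pm\xi$ gives $p^*\xi=q^*\xi_X$. This proves the first assertion of (1) and the independence of the contracted divisors. Birational transforms give surjectivity. If $\xi_X\equiv_Z0$, then pushing forward $p^*\xi\equiv_ZE_X(\xi)$ gives $\xi\equiv_Zp_*E_X(\xi)$, a combination of contracted divisors. This proves (1).

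For (4), let $r:U\to V$ be the induced morphism and
\[
G:=E_X(\xi)-E_V(\xi)=r^*\xi_V-q^*\xi_X.
\]
Then $-G$ is $r$-nef and $r_*G=r_*E_X(\xi)\geq0$, so $G\geq0$. By symmetry $G=0$. A prime divisor on $W$ that is contracted on $V$ therefore appears in $E_X(\xi)$, so it is contracted on $X$.
\end{proof}

\begin{lem}\label{lem: nearby}
Let $\xi\in N^1(W/Z)$ be adjoint. Then every class $\eta$ sufficiently close to $\xi$ is adjoint and satisfies $\Ff(\eta)\subset\Ff(\xi)$.
\end{lem}

\begin{proof}
After rescaling $\xi$ and moving a small ample part out of the big boundary, we have $\xi\equiv_ZK_W+\Delta+H$ with $(W,\Delta)$ klt and $H$ ample$/Z$. Take a general ample$/Z$ $\Qq$-divisor $A\geq0$ so small that $H-A$ is ample$/Z$ and $(W,A+\Delta)$ is klt. Take finitely many ample$/Z$ classes whose convex hull is a neighborhood of $H-A$. By Bertini's theorem, we may represent them by divisors $H_j\geq0$ with $(W,A+\Delta+H_j)$ klt. Every $\eta$ in a neighborhood $N$ of $\xi$ is then the class of $K_W+A+\Gamma$, for some $\Gamma$ in the convex hull of the $\Delta+H_j$. In particular $\eta$ is adjoint.

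Let $\eta\in N$ and $X/S\in\Ff(\eta)$. By Theorem \ref{thm: bchm}(4), $X$ belongs to a finite list independent of $\eta$. The pair $(X,A_X+\Gamma_X)$ is klt because $W\dashrightarrow X$ is $\eta$-non-positive. So $(X,\frac12A_X)$ is klt with big$/Z$ boundary, and every curve $C$ contracted by $X\to S$ satisfies
\[
(K_X+\tfrac12A_X)\cdot C=-(\tfrac12A_X+\Gamma_X)\cdot C<0.
\]
By Theorem \ref{thm: bchm}(5), each $X$ has only finitely many such contractions. Thus $\bigcup_{\eta\in N}\Ff(\eta)$ is finite.

For each member $X/S$ of this union, the set $\{\eta\mid X/S\in\Ff(\eta)\}$ is closed by Lemma \ref{lem: negativity}(1). Removing from $N$ those of these sets which do not contain $\xi$ gives the required neighborhood.
\end{proof}

\section{Sarkisov program by induction on the Picard number}

We need three lemmas. The first lowers the Picard number, the second joins linked sets together, and the third starts the induction.

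\begin{lem}[Change of base]\label{lem: localization}
Let $\xi\in\partial(W/Z)$ be adjoint. Then there are a model $V$ of $W/Z$ and a contraction $g:V\to R$ over $Z$ such that
\begin{enumerate}
\item $0\in N^1(V/R)$ is adjoint,
\item if $\xi\neq0$, then $\rho(V/R)<\rho(W/Z)$, and
\item $\Ff(W/Z,\xi)=\Ff(V/R,0)$, and this set is not empty.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\xi=K_W+\Delta$, with $(W,\Delta)$ klt and $\Delta$ big$/Z$. Theorem \ref{thm: bchm}(1) gives a minimal model $V$, a contraction $g:V\to R$ over $Z$, and an ample$/Z$ divisor $H$ on $R$ with $\xi_V\equiv_Zg^*H$. The klt pair $(V,\Delta_V)$ proves (1). The surjection $N^1(W/Z)\to N^1(V/R)$ sends $\xi$ to $0$, which proves (2).

Let $X/S\in\Ff(W/Z,\xi)$. By Lemma \ref{lem: negativity}(4), $V\dashrightarrow X$ extracts no divisor, and the pullbacks of $\xi_X$ and $H$ to $U$ are numerically equivalent$/Z$. As $\xi_X\equiv_S0$, every curve contracted by $U\to S$ is contracted by $U\to R$. So $U\to R$ factors through $S$, and $X/S$ is a fibered model of $V/R$.

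Conversely, let $X/S$ be a fibered model of $V/R$. Then $\xi_X$ is numerically the pullback of $H$, so it is nef$/Z$ and trivial over $S$. Since $\xi_V\equiv_R0$, we have $E_X(\xi)=E_V(\xi)\geq0$. Thus $X/S\in\Ff(W/Z,\xi)$.

Finally, $\dim R<\dim V$ because $\xi$ is not big$/Z$. Since $\Delta_V$ is big$/R$, the divisor $K_V\equiv_R-\Delta_V$ is not pseudo-effective$/R$. Theorem \ref{thm: bchm}(2), applied to $(V,0)$, gives a fibered model of $V/R$.
\end{proof}

\begin{lem}[Gluing]\label{lem: gluing}
Let $\Sigma\subset\partial(W/Z)$ be a connected set of adjoint classes. If $\Ff(\xi)$ is linked for every $\xi\in\Sigma$, then $\bigcup_{\xi\in\Sigma}\Ff(\xi)$ is linked.
\end{lem}

\begin{proof}
Call two members of the union equivalent if each can be reached from the other by links within the union. Each $\Ff(\xi)$ is non-empty by Lemma \ref{lem: localization}, so it lies in exactly one equivalence class. By Lemma \ref{lem: nearby}, this class is a locally constant function of $\xi\in\Sigma$. Hence it is constant.
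\end{proof}

\begin{lem}[Picard number at most two]\label{lem: rank two}
Assume that $0\in N^1(W/Z)$ is adjoint and $\rho(W/Z)\leq2$. Then any two fibered models $X_1/S_1$ and $X_2/S_2$ are equal or are joined by one Sarkisov link$/Z$.
\end{lem}

\begin{proof}
Choose a klt pair $(W,\Delta)$ with $\Delta$ big$/Z$ and $K_W+\Delta\equiv_Z0$. By Lemma \ref{lem: negativity}(1), its pushforward to any model has the same log discrepancies, and hence the same three properties.

Pullback embeds $N^1(S_j/Z)$ in the kernel of $N^1(X_j/Z)\to N^1(X_j/S_j)$, so $\rho(S_j/Z)<\rho(X_j/Z)\leq2$. Thus either $\rho(X_j/Z)=1$ and $S_j=Z$, or $\rho(X_j/Z)=2$ and $S_j\to Z$ is an extremal contraction.

If $W\dashrightarrow X_j$ is small, put $V_j:=X_j$. Otherwise $\rho(W/Z)=2$, $\rho(X_j/Z)=1$, and exactly one prime divisor $E$ is contracted. Its log discrepancy for $(X_j,\Delta_{X_j})$ is $1-\mult_E\Delta\leq1$. We let $V_j\to X_j$ be its extraction, given by Theorem \ref{thm: bchm}(3). This morphism is extremal because $X_j$ is $\Qq$-factorial. In both cases $W\dashrightarrow V_j$ is small, so $V_1\dashrightarrow V_2$ is small.

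Let $H$ be the transform on $V_1$ of an effective ample$/Z$ divisor on $V_2$. Choose $\delta>0$ with $(V_1,\Delta_{V_1}+\delta H)$ klt, and put
\[
\eta:=K_{V_1}+\Delta_{V_1}+\delta H\equiv_Z\delta H.
\]
By Lemma \ref{lem: negativity}(3), $V_2$ is a nef model of $\eta$. By Theorem \ref{thm: bchm}(1), some $\eta$-MMP$/Z$ ends with a minimal model $V'$. Now apply Lemma \ref{lem: negativity}(4). The map $V'\dashrightarrow V_2$ extracts no divisor, so this MMP consists of flips. Moreover $\eta_{V'}$ and the ample$/Z$ divisor $\eta_{V_2}$ have the same pullback, so $V'\dashrightarrow V_2$ is a morphism by the rigidity lemma. It is small and $V_2$ is $\Qq$-factorial, so it is an isomorphism. Hence $V_1\dashrightarrow V_2$ is a sequence of flips$/Z$.

If $\rho(W/Z)=2$, we have built the diagram of Definition \ref{defn: link} with $T=Z$. If $\rho(W/Z)=1$, then $V_j=X_j$ and $S_j=Z$. The only extremal contraction of $X_1$ over $Z$ is then $X_1\to Z$, so there are no flips and the two fibered models are equal.
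\end{proof}

\begin{thm}\label{thm: induction}
For every adjoint class $\xi\in N^1(W/Z)$, the set $\Ff(W/Z,\xi)$ is linked.
\end{thm}

\begin{proof}
We use induction on $\rho:=\rho(W/Z)$, for all $W\to Z$ at once. By \eqref{eq: boundary} we may assume that $\xi\in\partial(W/Z)$.\vspace{2mm}

\noindent\textbf{Case 1}: $\xi\neq0$. Take $V\to R$ as in Lemma \ref{lem: localization}. Since $\rho(V/R)<\rho$, the set $\Ff(W/Z,\xi)=\Ff(V/R,0)$ is linked over $R$ by induction. A link$/R$ is also a link$/Z$, so we are done.\vspace{2mm}

\noindent\textbf{Case 2}: $\xi=0$. By Lemma \ref{lem: rank two} we may assume that $\rho\geq3$. Put
\[
\Sigma:=\partial(W/Z)\setminus\{0\}.
\]
The closed convex cone $\Eff(W/Z)$ has an ample class in its interior and is not the whole space. Its boundary is therefore the graph of a finite convex function on a hyperplane complementary to that class. So $\Sigma$ is homeomorphic to $\Rr^{\rho-1}\setminus\{0\}$, which is connected.

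By Lemma \ref{lem: nearby} all classes near $0$ are adjoint, and by scaling so are all classes. By Case 1 and Lemma \ref{lem: gluing}, the set $\bigcup_{\eta\in\Sigma}\Ff(\eta)$ is linked.

It remains to see that this union contains every fibered model $X/S$. If $W\dashrightarrow X$ contracts a prime divisor, let $\eta$ be that divisor; then $\eta_X=0$ and $E_X(\eta)=p^*\eta\geq0$. Otherwise $W\dashrightarrow X$ is small and $\rho(X/Z)>1$, so $S\to Z$ contracts a curve. In that case let $\eta$ be the transform on $W$ of the pullback to $X$ of an ample$/Z$ divisor on $S$. In both cases Lemma \ref{lem: negativity} shows that $\eta\not\equiv_Z0$ and $X/S\in\Ff(\eta)$. By \eqref{eq: boundary}, $\eta\in\Sigma$.
\end{proof}

\section{Proof of the main theorem}\label{sec: proof}

\begin{prop}\label{prop: nef and big}
Assume that
\begin{itemize}
\item $(W,B_W+M_W)$ is a $\Qq$-factorial gklt g-pair$/Z$,
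\item $D:=K_W+B_W+M_W$ is not pseudo-effective$/Z$, and
\item $P\subset N^1(W/Z)$ is the convex cone of nef and big$/Z$ classes.
\end{itemize}
Put $\Gg(W):=\bigcup_{A\in P}\Ff(W/Z,D+A)$. Then
\begin{enumerate}
\item for every $A\in P$ there is $t>0$ with $\Ff(D+tA)\neq\emptyset$,
\item $\Gg(W)$ is linked, and
\item if $X/S\in\Gg(W)$, then $W\dashrightarrow X$ is $D$-non-positive and $-D_X$ is ample$/S$.
\end{enumerate}
\end{prop}

\begin{proof}
We first check that $D+A$ is adjoint for every $A\in P$. Use the notation of \eqref{eq: crepant}. Since $M_U+p^*A$ is nef and big$/Z$, there is a divisor $F\geq0$ such that $M_U+p^*A-\delta F$ is ample$/Z$ for all small $\delta>0$. Taking $\delta$ small and using Bertini's theorem, we find $0\leq G\equiv_ZM_U+p^*A$ with $(U,B_U+G)$ sub-klt. Then $\Delta:=B_W+p_*G$ is effective and big$/Z$. As $K_U+B_U+G\equiv_Zp^*(D+A)$, the negativity lemma gives $K_U+B_U+G=p^*(K_W+\Delta)$. So $(W,\Delta)$ is klt and $K_W+\Delta\equiv_ZD+A$.

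For a big$/Z$ class $A$, let
\[
s(A):=\max\{s\mid A+sD\in\Eff(W/Z)\}.
\]
This number is positive, and it is finite because $D\notin\Eff(W/Z)$. The function $s$ is concave on the open big cone, hence continuous. For $t>0$, the class $D+tA$ lies in $\partial(W/Z)$ exactly when $t=1/s(A)$. So (1) follows from Lemma \ref{lem: localization}(3).

The set $\Sigma:=(D+P)\cap\partial(W/Z)$ is the image of $P$ under the continuous map $A\mapsto D+A/s(A)$, so it is connected. By \eqref{eq: boundary}, $\Gg(W)=\bigcup_{\xi\in\Sigma}\Ff(\xi)$. Thus (2) follows from Theorem \ref{thm: induction} and Lemma \ref{lem: gluing}.

For (3), let $X/S\in\Ff(D+A)$ with $A\in P$. Since $A$ is nef$/Z$, Lemma \ref{lem: negativity}(2) gives
\[
E_X(D)=E_X(D+A)-E_X(A)\geq0.
\]
Since $A_X$ is big$/Z$, the divisor $-D_X\equiv_SA_X$ is ample$/S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Write the first MMP as
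\[
W=W_0\dashrightarrow W_1\dashrightarrow\dots\dashrightarrow W_k=X,
\]
and let $D_j$ be the pushforward of $D$ to $W_j$. Each $W\dashrightarrow W_j$ is $D$-non-positive. So the induced g-pair on $W_j$ is gklt, $D_j$ is not pseudo-effective$/Z$, and Proposition \ref{prop: nef and big} applies. We regard the linked sets $\Gg(W_j)$ as sets of fibered models of $W/Z$.

We claim that $\Gg(W_j)$ meets $\Gg(W_{j+1})$. The corresponding step of the MMP comes with birational morphisms $W_j\to T\leftarrow W_{j+1}$ over $Z$, where $T=W_{j+1}$ if the step is divisorial. An ample$/Z$ divisor on $T$ pulls back to nef and big$/Z$ divisors $A_j$ and $A_{j+1}$. These agree on a common resolution, so the step is $(D_j+tA_j)$-non-positive for every $t$. Hence
\[
\Ff(W_{j+1}/Z,D_{j+1}+tA_{j+1})\subset\Ff(W_j/Z,D_j+tA_j).
\]
By Proposition \ref{prop: nef and big}(1), the left side is non-empty for some $t>0$. This proves the claim.

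Next, $X/S_X\in\Gg(W_k)$. Indeed, let $H$ be the pullback to $X$ of a sufficiently ample$/Z$ divisor on $S_X$. Then $A:=H-D_k$ is ample$/Z$, and $X/S_X\in\Ff(X/Z,D_k+A)$.

Thus $\bigcup_j\Gg(W_j)$ is a linked set containing both $\Gg(W)$ and $X/S_X$. In the same way, the second MMP gives a linked set containing both $\Gg(W)$ and $Y/S_Y$. Since $\Gg(W)\neq\emptyset$, the union of these two sets is linked. It therefore contains a chain of links
\[
X/S_X=X_0/S_0,\quad X_1/S_1,\quad\dots,\quad X_n/S_n=Y/S_Y.
\]
All the maps are induced from $W$, so their composition is $f$.

By Proposition \ref{prop: nef and big}(3), each $W\dashrightarrow X_i$ is a composition of non-positive maps, which proves (3). The same proposition shows that $D_{X_i}=K_{X_i}+B_i+M_{X_i}$ is anti-ample$/S_i$. On a sufficiently high common resolution $q:U\to X_i$, equation \eqref{eq: crepant} gives
\[
q^*(K_{X_i}+B_i+M_{X_i})=K_U+\bigl(B_U-E_{X_i}(D)\bigr)+M_U,\qquad E_{X_i}(D)\geq0.
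\]
So $(X_i,B_i+M_{X_i})$ is gklt, and it is generalized $\epsilon$-lc whenever $(W,B_W+M_W)$ is. This proves (2). Finally, all the $B_i$ are pushforwards of the birational transform of $B_W$ on $U$. The links are therefore links of g-pairs, which proves (1).
\end{proof}

\end{document}
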